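\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\hull}{hull}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\title{A law of large numbers for the longest cycle in random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m=n/2+s$ edges, where $n^{2/3}\ll s\ll n$. We prove that with high probability its longest cycle has length $(\kappa+o(1))sn^{-1/3}$ for an absolute constant $\kappa>0$, and that the girth of its largest component, divided by $n/s$, is asymptotically exponential. We also prove a law of large numbers for the heaviest cycle in a random cubic planar multigraph with independent edge weights. This confirms two conjectures of Kang and Missethan in a stronger form.
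\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The length $c(H)$ of the longest cycle of a graph $H$, called its \emph{circumference}, is a classical parameter in the evolution of the uniform random graph $G(n,m)$. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} showed that it is linear in $n$ with high probability (\emph{whp} for short) once the average degree exceeds one by a constant. {\L}uczak \cite{Luc} proved that it is whp $\Theta(s^2/n)$ in the \emph{weakly supercritical regime}
\begin{equation}\label{regime}
m=n/2+s,\qquad s=o(n),\qquad s^3n^{-2}\to\infty .
\end{equation}

In this regime $G(n,m)$ is whp not planar, and a graph $P(n,m)$ chosen uniformly from all planar graphs on $[n]$ with $m$ edges behaves differently \cite{KL,KMS}. Its cycles were studied by Kang and Missethan. They found the order of the circumference below and inside the critical window, and proved the following above it. We write $g(H)$ for the girth of $H$.

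\begin{thm}[{\cite[Theorem 1.4]{KM}}]\label{thm:old}
Assume \eqref{regime} and let $L_1$ be the largest component of $P=P(n,m)$. Then whp $c(L_1)=O(sn^{-1/3})$. Furthermore,
\[
c(L_1)=\Omega_p\big(n^{1/3}\log(sn^{-2/3})\big),\qquad g(L_1)=\Theta_p(n/s),\qquad c(P\setminus L_1)=\Theta_p(n^{1/3}).
\]
\end{thm}

In units of $n^{1/3}$, the upper bound on $c(L_1)$ is exponentially larger than the lower bound. Kang and Missethan conjectured that a random cubic planar multigraph on $2\ell$ vertices has circumference $\Theta_p(\ell)$, and that $c(L_1)=\Theta_p(sn^{-1/3})$ \cite[Section 11]{KM}. We prove both conjectures and show that the rescaled circumferences in fact converge.

\subsection{Main results}
Our first result replaces both estimates for $L_1$ in Theorem~\ref{thm:old} by limit theorems.

\begin{thm}\label{thm:main}
There is a constant $\kappa$ with $0.74<\kappa<4.41$ such that the following hold for every $m$ satisfying \eqref{regime}. Let $L_1$ be the largest component of $P=P(n,m)$.
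\begin{enumerate}
\item Whp $c(P)=c(L_1)=(\kappa+o(1))\,sn^{-1/3}$.
\item For every fixed $x>0$ we have $\Prob[g(L_1)>xn/s]\to e^{-x}$.
\end{enumerate}
\end{thm}

The constant comes from a weighted problem on cubic graphs. Let $G_\ell$ be a uniformly random 3-connected cubic planar graph on $[2\ell]$. Let $K_\ell$ be a random cubic planar multigraph on $[2\ell]$, weighted by the compensation factor as in \cite{KM}. Given a distribution $\nu$ on $[0,\infty)$, assign independent weights with law $\nu$ to the edges of a multigraph $H$, and let $c_\nu(H)$ be the largest weight of a cycle.

\begin{thm}\label{thm:cubic}
Let $\nu$ have finite mean $\bar\nu$. There are constants $\mu(\nu)\ge\frac34\bar\nu$ and $\mu^*(\nu)\ge\frac{597}{1264}\bar\nu$ such that, in probability as $\ell\to\infty$,
\begin{enumerate}
\item $c_\nu(G_\ell)/\ell\to\mu(\nu)$;
\item $c_\nu(K_\ell)/\ell\to\mu^*(\nu)$.
\end{enumerate}
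\end{thm}

Unit weights give laws of large numbers for $c(G_\ell)$ and $c(K_\ell)$. With $\mathrm{Exp}$ denoting the exponential distribution of mean one, we will see that
\begin{equation}\label{kappa}
\kappa=\tfrac23\,\gamma^{1/3}\mu^*(\mathrm{Exp}),\qquad\text{where }\gamma:=79^{3/2}/54 .
\end{equation}

\subsection{Related work}
Stufler \cite{Stu} found a 3-connected component of linear order in random cubic planar graphs, and Albenque, Fusy, and Leh\'ericy \cite{AFL} did so for graphs and multigraphs. Every 3-connected cubic graph on $N$ vertices has a cycle of length $\Omega(N^{0.8})$ \cite{LYZ}, but not necessarily one of linear length. Bender, Richmond, and Wormald \cite{BRW} obtained linear cycles in random triangulations from a giant 4-connected component. Our numerical lower bounds use their theorem in the dual, together with a result of Gr\"unbaum and Malkevitch \cite{GM}. We have not found this combination in the literature. It suffices for the conjectured orders of magnitude, and most of this paper is concerned with the existence of the limits.

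For binomial random graphs with large constant average degree, a law of large numbers for the circumference is due to Anastos and Frieze \cite{AF}. Close to criticality the leading constant is an open question \cite[Open Question 5.1.3]{Kri}.

\subsection{Key techniques}
The main new ingredient is a deterministic \emph{linking theorem} (Theorem~\ref{thm:link}). It says that in a suitable cubic planar graph, any family of few disjoint paths is almost contained in a single cycle. We combine it with the principle that robust parameters of bounded-degree planar graphs are determined by local statistics \cite{Ele,NS}.

Cutting a planar instance into small pieces and patching the solutions goes back to work on the Euclidean travelling salesman problem, such as \cite{Karp}. Rerouting paths along concentric cycles is a standard device in the theory of graph minors (see e.g.\ \cite{RS}). The reduction from $P(n,m)$ to its kernel follows \cite{KL,KMS,KM}.

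\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains notation and the results that we quote, and Section~\ref{sec:strategy} explains the argument. In Sections~\ref{sec:link}--\ref{sec:core} we state the linking theorem and our lemmas on random triangulations, kernels, and cores. The main results are proved in Section~\ref{sec:main} and the auxiliary ones in Section~\ref{sec:aux}. Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $X_n=O_p(f)$ if $X_n/f(n)$ is bounded in probability, and use $\Omega_p$ and $\Theta_p$ accordingly. The statement that whp $X_n=(a+o(1))f(n)$ means that $X_n/f(n)\to a$ in probability. A \emph{linear forest} is a set of edges forming vertex-disjoint paths. Its \emph{ends} are its vertices of degree one.

\subsection{Complex part, core, and kernel}
The \emph{complex part} of a graph consists of its components with at least two cycles. The \emph{core} is the maximal subgraph of the complex part with minimum degree at least two. The \emph{kernel} is the multigraph obtained from the core by suppressing all vertices of degree two. We call a graph \emph{clean} if its kernel is cubic and every kernel edge is subdivided at least twice in the core.

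A cubic multigraph with $a$ loops, $b$ double edges, and $d$ triple edges has \emph{compensation factor} $2^{-a-b}6^{-d}$. Multigraphs are always counted and sampled with this factor.

\begin{thm}[{\cite{KL,NRR,KMS}, \cite[Lemma 7.6]{KM}}]\label{thm:kernels}
There are constants $c,c_1>0$ such that the number of cubic planar multigraphs on $[2\ell]$ is $(c+o(1))\ell^{-7/2}\gamma^\ell(2\ell)!$, and the number of connected ones is $(c_1+o(1))\ell^{-7/2}\gamma^\ell(2\ell)!$. The largest component of $K_\ell$ misses $O_p(1)$ vertices, and whp $K_\ell$ has $(1+o(1))3\ell/(2\gamma)$ loops.
\end{thm}

\begin{thm}[{\cite{KMS}, \cite[Theorem 4.8, Corollary 6.6]{KM}}]\label{thm:structure}
Assume \eqref{regime}. Whp $P(n,m)$ is clean, its core has order $\Theta(sn^{-1/3})$, and its kernel has order $\Theta(sn^{-2/3})$. The complex part has order $2s+O_p(n^{2/3})$, and $O_p(1)$ kernel vertices lie outside $L_1$.
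\end{thm}

\subsection{Triangulations, discs, and hulls}
Let $T$ be a simple triangulation of the sphere with $N\ge4$ vertices, and let $G$ be its dual, a 3-connected cubic planar graph. We identify the edges of $T$ with those of $G$. The vertices of $G$ are the faces of $T$, which we call \emph{triangles}. Distances are always measured in $T$. For $A\subseteq V(T)$, let $A^{+r}$ be the set of vertices within distance $r$ of $A$, and let $\Delta(A)$ be the set of triangles with a corner in $A$.

A \emph{disc} is a set $A\subseteq V(T)$ with $0<|A|<N/2$ such that $T[A]$ and $T-A$ are connected. The edges of $T$ leaving a disc $A$ form a cycle $\partial A$ of $G$, and $\Delta(A)$ is the connected set of vertices of $G$ on or inside this cycle. If $A'$ is a disc containing $A^{+1}$, then $\Delta(A)$ lies strictly inside $\partial A'$.

Let $A$ be a connected set. If $T-A$ has a component with more than $N/2$ vertices, we let $\hull(A)$ be the complement of that component, which is a disc. Otherwise $\hull(A):=V(T)$. Hulls have the following properties.
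\begin{itemize}
\item[(H1)] Taking hulls preserves inclusion, and every disc is its own hull.
\item[(H2)] A vertex of $\hull(A)$ with a neighbour outside $\hull(A)$ lies in $A$. Hence $\hull(A)^{+1}\subseteq\hull(A^{+1})$.
\item[(H3)] If $A,A'$ are disjoint and non-adjacent and their hulls are discs, then these hulls are either nested, or disjoint and non-adjacent.
\end{itemize}
To see (H3), suppose the hulls are not nested. By (H1), each of $A,A'$ lies in the large component of the complement of the other. So $\hull(A)$ is a connected set that avoids $A'$ and meets the large component of $T-A'$. It is therefore disjoint from $\hull(A')$, and (H2) excludes an edge between the two hulls.

We need four facts about planar graphs.

\begin{thm}\label{thm:tools}\leavevmode
\begin{enumerate}
\item \textup{\cite{LT}} For every $K\geq 1$, a planar graph on $N$ vertices has a set of $O(N/\sqrt K)$ vertices whose deletion leaves components of order at most $K$. The implicit constant is absolute.
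\item \textup{\cite{HS}, extending \cite{Tut56}} Let $X$ be a set of at least five vertices of a planar graph $H$. If no two vertices of $X$ can be separated by deleting at most three other vertices of $H$, then some cycle of $H$ contains $X$.
\item \textup{\cite{NS}} For every $\eps>0$ there are $r$ and $\delta>0$ with the following property. Let $H,H'$ be planar graphs of maximum degree at most three and of the same, sufficiently large, order $N$. If the distributions of the ball of radius $r$ around a uniform vertex of $H$ and of $H'$ are within total variation distance $\delta$, then $H$ can be made isomorphic to $H'$ by changing at most $\eps N$ edges.
\item \textup{\cite{GM}} A cyclically 4-edge-connected cubic planar graph has a cycle through at least three quarters of its vertices.
\end{enumerate}
\end{thm}

\subsection{Random triangulations}
Let $t_j$ be the number of rooted simple triangulations with $j+2$ vertices, and let $T_j$ be a uniformly random one. Up to isomorphism, its dual is distributed like $G_j$. Put $\mathsf Q(z)=\sum_{j\ge1}t_jz^j$ and $\tau=27/256$. Tutte's enumeration \cite{Tut62} gives, for a constant $c_0>0$,
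\begin{equation}\label{tutte}
t_j\sim c_0j^{-5/2}\tau^{-j},\qquad \mathsf Q(\tau)=\tfrac18,\qquad \tau\mathsf Q'(\tau)=\tfrac3{16}.
\end{equation}

\begin{thm}\label{thm:uipt}\leavevmode
\begin{enumerate}
\item \textup{\cite{AS,Ang}} The triangulations $T_j$ converge locally in distribution to a one-ended infinite triangulation. In this limit, almost surely for all large $r$, the ball of radius $r$ around the root and the finite components of its complement together have at most $r^5$ vertices.
\item \textup{\cite[Section 2]{Stu}} For each $r$, the empirical distribution of the balls of radius $r$ in $G_j$ converges in probability to a deterministic distribution.
\item \textup{\cite{BRW}} Whp the largest 4-connected component of $T_j$ has $(1/2+o(1))j$ vertices.
\end{enumerate}
\end{thm}

Angel \cite[Theorem 1.1]{Ang} proves the growth bound in (i), with $r^4\log^7r$ in place of $r^5$, for loopless triangulations, and notes that it transfers to simple ones. Indeed, on an event of positive probability the simple limit arises from the loopless one by collapsing 2-cycles \cite[Section 7]{AS}, and this does not enlarge hulls.

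\section{Proof strategy}\label{sec:strategy}
We pass from $P(n,m)$ to its kernel, and from the kernel to its largest 3-connected component. Each step replaces small pieces of the graph by weighted edges. In this way everything reduces to Theorem~\ref{thm:cubic}(i).

Local statistics do not determine the circumference. Joining many copies of a graph by bridges hardly changes these statistics, but it does not lengthen any cycle. We therefore relax the problem and look for a heavy linear forest, paying a large penalty for each path. The relaxed optimum changes little when an edge is deleted, so it satisfies a law of large numbers. It remains to turn a linear forest with few paths into one cycle.

To this end, we cover most of the dual triangulation by well-separated discs of bounded size. Around each disc we find a cycle without short cuts. Almost all pieces of the forest inside this cycle can be extended disjointly across three surrounding rings, where they are spliced into one path. Finally, we contract each disc together with its rings, and use a Tutte-type theorem to find a cycle through all contracted vertices.

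\section{Linking paths}\label{sec:link}
In this section $T$ is a fixed simple triangulation with $N$ vertices and $G$ is its dual. The first lemma performs the splicing in one disc.

\begin{lem}\label{lem:hub}
For every integer $q\ge1$ there is $\theta>1$ with the following property. Let $A,B$ be discs with $A^{+r}\subseteq B$ for some integer $r\ge7+\log_\theta(3|B|)$. Let $F$ be a linear forest in $G$ with no end in $\Delta(B)$. Then there are a disc $A'\supseteq A$ with $(A')^{+3}\subseteq B$ and a set $F_0\subseteq F$ such that
\begin{enumerate}
\item $F_0$ contains all but at most $12|\Delta(B)|/q$ of those edges of $F$ that are incident with $A$ in $T$;
\item any two distinct vertices of the cycle $\partial A'$ are joined by a path in $G[\Delta(A')]$ that contains $F_0$.
\end{enumerate}
\end{lem}

Many such pairs of discs exist if most vertices are regular in the following sense.

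\begin{definition}
Let $R\ge4$ be an integer and $\rho:=\lfloor\sqrt R\rfloor$. A vertex $v$ of $T$ is \emph{$R$-regular} if
\begin{itemize}
\item[(R1)] $|\hull(\{v\}^{+r})|\le r^5$ for $r=2R$ and for $r=R^{12}$;
\item[(R2)] $v$ is not an interior vertex of any side of a 3-cycle of $T$ that has between $\rho$ and $N/2$ interior vertices.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:discs}
Let $\eta>0$, let $R$ be large in terms of $\eta$, and let $N>2R^{60}$. Suppose that at most $\eta N$ vertices of $T$ are not $R$-regular. Then there is a family of pairs $(A,B)$ of discs such that
\begin{enumerate}
\item $A^{+\rho}\subseteq B$, $|A|\ge\rho$, $|B|\le R^{60}$, and $A$ contains an $R$-regular vertex;
\item the sets $\Delta(B)$ are pairwise disjoint;
\item the sets $A$ cover all but at most $3\eta N/2$ vertices of $T$.
\end{enumerate}
\end{lem}

Together, these lemmas lead to the linking theorem.

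\begin{thm}\label{thm:link}
For every $\eta\in(0,1/4)$ and all sufficiently large $R$ there are $\eps>0$ and $N_0$ such that the following holds. Suppose that $N\ge N_0$ and that at most $\eta N$ vertices of $T$ are not $R$-regular. Then for every linear forest $F$ in $G$ with at most $\eps N$ paths, some cycle of $G$ contains all but at most $7\eta N$ edges of $F$.
\end{thm}

\section{Random 3-connected cubic graphs}
The hypothesis of Theorem~\ref{thm:link} is typically satisfied.

\begin{lem}\label{lem:regular}
Let $\eta>0$ and let $R$ be large in terms of $\eta$. For all large $j$, with probability at least $1-\eta$, at most $\eta j$ vertices of $T_j$ are not $R$-regular.
\end{lem}

For a graph $H$ with edge weights $w$ and for $M>0$, put
\[
\psi_M(H):=\max_F\big(w(F)-M\,p(F)\big),
\]
where $F$ ranges over all linear forests in $H$, including the empty one, and $p(F)$ is the number of paths in $F$.

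\begin{lem}\label{lem:relaxed}
Let the weights be independent with a common law of bounded support. For every $M>0$, the ratio $\psi_M(G_j)/j$ converges in probability to a constant $\mu_M$.
\end{lem}

\section{Random kernel}
We use the decomposition of cubic planar multigraphs from \cite{BKLM,KL,NRR,AFL}. A \emph{network} is a connected multigraph with an ordered pair of \emph{poles} of degree one, whose other vertices have degree three, and which is planar after the poles are joined by an edge. Its \emph{size} $|\mathcal N|$ is half the number of non-pole vertices, so it has $3|\mathcal N|+1$ edges. A single edge is a network of size zero.

Let $\mathsf D(u)$ be the generating function of networks by size, exponential in the labelled non-pole vertices. We will see that $\mathsf D$ and $\mathsf D'$ are finite at $1/\gamma$. Let $\mathcal N_1,\mathcal N_2,\dots$ be independent networks, where a network $\mathcal N$ has probability proportional to its contribution to $\mathsf D(1/\gamma)$. Take the graphs $G_j$ independent of this sequence. Order and orient the edges of $G_j$, and let $K^{(j)}$ arise by substituting $\mathcal N_a$ for the $a$-th edge, for each $a\le3j$. Then $K^{(j)}$ has $2S_j$ vertices, where
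\[
S_j:=j+\sum_{a\le3j}|\mathcal N_a| .
\]
The next lemma is a form of the known theorem on the giant 3-connected component \cite{Stu,AFL}. We include a proof of the version that we need.

\begin{lem}\label{lem:networks}
Put $\alpha:=199/316$. We have $\E|\mathcal N_1|<\infty$, and there is a sequence $\eps_\ell\to0$ with the following property. Let $J:=\{j:|j-\alpha\ell|\le\eps_\ell\ell\}$, and give all edges independent weights with law $\nu$. Then, uniformly over all isomorphism-invariant properties $\mathcal E$ of edge-weighted multigraphs,
\[
\Prob[K_\ell\in\mathcal E\mid K_\ell\text{ is connected}]\le 2\sum_{j\in J}\Prob\big[S_j=\ell,\ K^{(j)}\in\mathcal E\big]+o(1).
\]
\end{lem}

\section{Random core}\label{sec:core}
Assume \eqref{regime}. For a clean graph, let $k$, $2\ell$, and $i$ be the orders of its complex part, kernel, and core. Estimates of the following kind go back to \cite{KL}. We derive them from Theorem~\ref{thm:structure} because the constants matter here.

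\begin{lem}\label{lem:orders}
Whp $P(n,m)$ is clean with $i=(2\gamma^{1/3}+o(1))sn^{-1/3}$ and $3\ell=(2\gamma^{2/3}+o(1))sn^{-2/3}$.
\end{lem}

The second lemma is a continuous version of the P\'olya urn description of the core in \cite{KM}.

\begin{lem}\label{lem:coupling}
Condition $P(n,m)$ on being clean with given $k,\ell,i$, where $\ell\to\infty$ and $\ell^2=o(i)$. Then its kernel is distributed like $K_\ell$. Moreover, there is a coupling with independent $\mathrm{Exp}$ weights $w_e$ on the kernel edges such that whp, for all $e$, the path of the core that replaces $e$ has length within $4$ of $\xi w_e$. Here $\xi$ does not depend on $e$, and whp $\xi=(1+o(1))i/(3\ell)$.
\end{lem}

\section{Proofs of main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:cubic}(i)}
Suppose first that $\nu$ is supported on $[0,b]$. The constants $\mu_M$ from Lemma~\ref{lem:relaxed} are non-negative and non-increasing in $M$. Let $\mu(\nu)$ be their limit. Deleting an edge from a heaviest cycle shows that $c_\nu(G_j)\le\psi_M(G_j)+M+b$ for every $M$. Hence whp $c_\nu(G_j)\le(\mu(\nu)+o(1))j$.

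For the lower bound fix $\eta\in(0,1/4)$. Choose $R$ large enough for Lemma~\ref{lem:regular} and Theorem~\ref{thm:link}, take $\eps$ from the latter, and put $M=3b/\eps$. A forest $F$ attaining $\psi_M(G_j)\ge0$ has $p(F)\le3jb/M=\eps j$. So with probability at least $1-\eta$, some cycle contains all but $7\eta(j+2)$ edges of $F$, and then
\[
c_\nu(G_j)\ge\psi_M(G_j)-7\eta b(j+2).
\]
Since $\mu_M\ge\mu(\nu)$ and $\eta$ was arbitrary, $c_\nu(G_j)/j\to\mu(\nu)$ in probability.

For general $\nu$, let $\nu_b$ be the law of $\min(w,b)$, where $w$ has law $\nu$. Truncating the weights at $b$ lowers the optimum by at most $\sum_e(w_e-b)^+$, which is whp $(3\E(w-b)^++o(1))j$. Thus the assertion holds with the finite constant $\mu(\nu):=\lim_{b\to\infty}\mu(\nu_b)$.

Finally, by Theorem~\ref{thm:uipt}(iii), whp the dual of the largest 4-connected component of $T_j$ is a cyclically 4-edge-connected cubic planar graph on $(1+o(1))j$ vertices. It arises from $G_j$ by contracting connected sets, so its cycles lift to cycles of $G_j$ that are at least as long. Theorem~\ref{thm:tools}(iv) thus gives a cycle of length at least $(3/4+o(1))j$, chosen independently of the weights. Hence $\mu(\nu)\ge\frac34\bar\nu$. \qed

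\subsection{Proof of Theorem~\ref{thm:cubic}(ii)}
The largest component of $K_\ell$ misses $O_p(1)$ vertices. Given its order, it is distributed like a random connected cubic planar multigraph. So we may condition on $K_\ell$ being connected and use Lemma~\ref{lem:networks}.

Let $\tilde w_a$ be the largest weight of a path between the poles of $\mathcal N_a$, and let $Z_a$ be the total weight of $\mathcal N_a$. The variables $\tilde w_a\le Z_a$ have finite mean, and the $\tilde w_a$ are independent with a common law $\tilde\nu$. We put
\[
\mu^*(\nu):=\alpha\,\mu(\tilde\nu).
\]
Every path between the poles uses the edge at the first pole. So $\tilde\nu$ has mean at least $\bar\nu$, and $\mu^*(\nu)\ge\frac34\alpha\bar\nu=\frac{597}{1264}\bar\nu$.

A cycle of $K^{(j)}$ either lies in one network, or follows a cycle of $G_j$ and crosses the corresponding networks from pole to pole. Therefore $c_\nu(K^{(j)})$ differs by at most $\max_{a\le3j}Z_a$ from the largest weight of a cycle of $G_j$ under the weights $\tilde w_a$.

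Fix $\delta>0$ and choose $b$ such that $3\E(\tilde w_1-b)^+<\delta$ and $|\mu(\tilde\nu_b)-\mu(\tilde\nu)|<\delta$. Let $Y_j$ be the largest weight of a cycle of $G_j$ under the weights $\min(\tilde w_a,b)$. Then whp, simultaneously for all $j\in J$,
\begin{equation}\label{close}
|c_\nu(K^{(j)})-Y_j|\le2\delta\ell\qquad\text{and}\qquad \big|Y_j-\E[Y_j\mid G_j]\big|\le\delta\ell .
\end{equation}
The first estimate holds because whp $\max_{a\le3\ell}Z_a\le\delta\ell$ and $\sum_{a\le3\ell}(\tilde w_a-b)^+\le\delta\ell$. The second follows from the bounded differences inequality and a union bound over $j$.

The events $\{S_j=\ell\}$ are disjoint, so the failure of \eqref{close} contributes $o(1)$ to the sum in Lemma~\ref{lem:networks}. By part (i) and boundedness, $\E[Y_j\mid G_j]/j\to\mu(\tilde\nu_b)$ in probability. As $G_j$ is independent of $S_j$, the events $|\E[Y_j\mid G_j]-\alpha\mu(\tilde\nu_b)\ell|>\delta\ell$ also contribute $o(1)$ in total. Thus whp $|c_\nu(K_\ell)-\mu^*(\nu)\ell|\le5\delta\ell$. \qed

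\subsection{Proof of Theorem~\ref{thm:main}}
We condition on $P$ being clean with values $k,\ell,i$ as in Lemma~\ref{lem:orders}. Then $\ell\to\infty$ and $\ell^2/i=\Theta(s/n)\to0$, so Lemma~\ref{lem:coupling} applies, with $\xi=(1+o(1))\gamma^{-1/3}n^{1/3}$.

(i) By Theorem~\ref{thm:cubic}(ii), whp the circumference of the core is
\[
\xi\,c_{\mathrm{Exp}}(K_\ell)+O(\ell)=\big(\tfrac13\mu^*(\mathrm{Exp})+o(1)\big)\,i=(\kappa+o(1))sn^{-1/3},
\]
with $\kappa$ as in \eqref{kappa}. Whp all cycles of $L_1$ lie in the core, and by Theorem~\ref{thm:old} all other cycles have length $O_p(n^{1/3})$. As $n^{1/3}=o(sn^{-1/3})$, this proves (i).

The lower bound on $\mu^*$ gives $\kappa\ge\alpha\gamma^{1/3}/2>0.74$. A cycle of $K_\ell$ has at most $2\ell$ edges. So with $y=\log(3/2)$ its weight is at most $2\ell y+\sum_e(w_e-y)^+$, which is whp $(2y+2+o(1))\ell$. Hence $\kappa\le\frac43(1+y)\gamma^{1/3}<4.41$.

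(ii) By Theorems~\ref{thm:kernels} and~\ref{thm:structure}, whp the kernel of $L_1$ is the largest component of $K_\ell$, and it has $(1+o(1))\gamma^{-1/3}sn^{-2/3}$ loops. As $n/s\to\infty$, the path replacing $e$ has length at most $xn/s$ precisely when $w_e$ is below a threshold
\[
(1+o(1))\frac{xn}{s\xi}=(1+o(1))\,x\gamma^{1/3}n^{2/3}s^{-1}=O(1/\ell).
\]
The kernel has $O(\ell)$ pairs of adjacent edges, so whp no two adjacent edges are both below the threshold. Hence whp a cycle of length at most $xn/s$ in $L_1$ can only come from a loop. The number of loops times the threshold tends to $x$. So the probability that no loop is below the threshold tends to $e^{-x}$. \qed

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:hub}}
Put $\Lambda:=14q$ and define $\theta>1$ by $\theta^{2\Lambda+2}=1+1/\Lambda$. Then
\begin{equation}\label{theta}
(k+1)\,\theta^{-k-1}>k\,\theta^{k+3}\qquad\text{for all integers }0\le k<\Lambda .
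\end{equation}

\smallskip\noindent\emph{Step 1: a cycle without short cuts.}
Fix a triangle $o\in\Delta(A)$, a triangle $\infty$ with a corner outside $B$, and a path from $o$ to $\infty$ in $G$. A set of edges, or a walk in $T$, is \emph{odd} if it uses the edges of this path an odd number of times. A set of edges is \emph{Eulerian} if it has even degree at every vertex of $T$. A cycle of $T$ is odd if and only if it separates $o$ from $\infty$, and we call the side of $o$ its \emph{inside}. Every edge cut of $G$ between $o$ and $\infty$ is odd and Eulerian, and every odd Eulerian set contains an odd cycle.

Give each edge $e$ of $T-A$ the \emph{cost} $\theta^{h(e)}$, where $h(e)$ is the distance from $A$ to the nearer end of $e$. The edges of $G$ leaving $\Delta(A)$ form an odd Eulerian set in $T-A$, and both ends of each of them are adjacent to $A$. This set has cost at most $3|B|\theta$.

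Let $\Gamma$ be an odd Eulerian set in $T-A$ of minimum cost. Then $\Gamma$ is a cycle, and its vertices are within distance $2+\log_\theta(3|B|)$ of $A$. Let $W$ be the set of vertices of $T$ on or inside $\Gamma$, and let $\Delta_0$ be the set of triangles inside $\Gamma$. Since $A$ and $T-B$ are connected and avoid $\Gamma$, we have $A\subseteq W\subseteq B$ and $\Delta(A)\subseteq\Delta_0$. The bound on $r$ now gives $W^{+5}\subseteq B$.

Let $\omega$ be a walk in $T-A$ with both ends on $\Gamma$, and let $|\omega|$ be its length. The two arcs of $\Gamma$ between its ends have different parities. (If the ends coincide, these arcs are the empty arc and all of $\Gamma$.) The one with the same parity as $\omega$ is the \emph{shadow} $\sigma(\omega)$. We claim that
\begin{equation}\label{taut}
|\sigma(\omega)|\le|\omega|\qquad\text{whenever }|\omega|<\Lambda .
\end{equation}
Indeed, the sum of $\Gamma$, $\sigma(\omega)$, and $\omega$ modulo 2 is odd and Eulerian. By minimality of $\Gamma$, the shadow costs no more than $\omega$. Let $k=|\omega|$, and let $h_0$ be the distance from $A$ to the first vertex of $\omega$. Then $\omega$ costs at most $k\theta^{h_0+k}$, whereas an arc with more than $k$ edges from the same vertex costs at least $(k+1)\theta^{h_0-k-1}$. So \eqref{taut} follows from \eqref{theta}.

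\smallskip\noindent\emph{Step 2: rings and spokes.}
For $1\le a\le6$ put $B_a:=\hull(W^{+(a-1)})$ and $C_a:=\partial B_a$. By (H1) and (H2), the $B_a$ are discs contained in $B$, and $B_a^{+1}\subseteq B_{a+1}$. So the cycles $C_a$ of $G$ are disjoint and nested, and $\Delta_0$ lies strictly inside $C_1$. We take $A':=B_3$, which satisfies $(A')^{+3}\subseteq B$.

The edges of $G$ leaving $\Delta(B_3)$ contain an odd cycle $Z$ of $T$. The connected set $\Delta(B_3)$ lies inside $Z$. By (H2), every vertex of $Z$ has distance exactly three from $W$. We refer to the closed region between $\Gamma$ and $Z$ as the \emph{annulus}.

For every vertex outside $W$ fix a neighbour that is closer to $W$. Following these choices from a vertex of $Z$ gives a path of length three in the annulus, which we call a \emph{spoke}. It ends at a vertex of $\Gamma$, called its \emph{foot}. Spokes with different feet are disjoint.

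Each edge of $Z$ forms, with the spokes at its ends, a walk of length seven. By \eqref{taut} its shadow has at most seven edges. The sum of all these shadows modulo 2 is an odd Eulerian subset of $\Gamma$, so it equals $\Gamma$. Hence consecutive feet on $\Gamma$ are at most seven edges apart.

\smallskip\noindent\emph{Step 3: paths across the annulus.}

\begin{claim}\label{cl:flow}
There is a random set $X\subseteq E(\Gamma)$, containing each edge with probability at least $1-6/q$, with the following property. The edges of $X$ are the first edges of edge-disjoint paths in $G$ that start in $\Delta_0$, end outside $Z$, and have all their internal vertices in the annulus.
\end{claim}

\begin{proof}
Suppose first that there are fewer than $2q$ feet, so that $|\Gamma|<\Lambda$. We take $X=E(\Gamma)$. If the paths do not exist, then Menger's theorem gives a cut with fewer than $|\Gamma|$ edges, and hence an odd cycle $\Gamma'$ in the annulus of length $k<|\Gamma|$. This cycle meets every spoke. Let $h_0$ be the distance of some foot from $A$. Then $\Gamma'$ costs at most $k\theta^{h_0+k+3}$ and $\Gamma$ costs at least $(k+1)\theta^{h_0-k-1}$. By \eqref{theta}, this contradicts the choice of $\Gamma$.

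Now suppose there are at least $2q$ feet. Number them along $\Gamma$, and select those whose number lies in a uniformly random residue class modulo $q$. Choose one spoke for each selected foot. These spokes cut the annulus into at least two \emph{sectors}. Each sector is homeomorphic to a closed disc and is bounded by two spokes, an arc of $Z$, and an arc $I$ of $\Gamma$ with at most $14q=\Lambda$ edges. Let $X$ be obtained from $\Gamma$ by removing the first three and the last three edges of every such arc $I$. A given edge is removed only if one of six given vertices is a selected foot, which has probability at most $6/q$.

We find the paths in each sector separately, without crossing its spokes. Call an edge of the sector \emph{free} if it lies on one of the two spokes or in $I\setminus X$. By Menger's theorem, it suffices to show that for every set $S$ of triangles of the sector, the sum modulo 2 of $I$ and the boundaries of the triangles in $S$ has at least $|X\cap I|$ edges that are not free.

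This sum contains a path between the two ends of $I$. Take a minimal subpath from one spoke to the other, and extend it along the spokes to the ends of $I$. Cut the resulting walk into pieces at its vertices on $I$. Each piece is either an edge of $I$ or uses no edge of $I$.

Let $\omega$ be a piece with ends $x,y$. The sector contains neither $o$ nor $\infty$, so the shadow of $\omega$ is the subarc $I[x,y]$. Thus $|\omega|\ge|I[x,y]|$, either by \eqref{taut} or because $|I|\le\Lambda$. If $\omega$ uses one of the spokes, then it uses at most three edges of that spoke, and $I[x,y]$ contains the corresponding end of $I$, where three edges were removed. So in every case $\omega$ has at least $|X\cap I[x,y]|$ edges that are not free. The subarcs $I[x,y]$ cover $I$, and the claim follows.
\end{proof}

Call the components of $F$ restricted to $\Delta_0$ \emph{strands}, ignoring isolated vertices. Since $F$ has no end in $\Delta_0$, each strand is a path that continues at both ends along an edge of $\Gamma$. We \emph{keep} a strand if both of these edges lie in $X$, which has probability at least $1-12/q$. The strands have at most $|\Delta(B)|$ edges in total. So we can fix $X$ such that the strands not kept have at most $12|\Delta(B)|/q$ edges.

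Let $F_0$ be the set of edges of the kept strands. Every edge of $F$ incident with $A$ in $T$ lies in a strand, so (i) holds. Let $t$ be the number of kept strands. If $t=0$, then (ii) is trivial, so assume $t\ge1$.

Take the $2t$ paths from Claim~\ref{cl:flow} that continue the kept strands, and stop each at its first vertex on $C_3$. As $G$ is cubic, these paths are vertex-disjoint outside $\Delta_0$.

\smallskip\noindent\emph{Step 4: straightening the paths.}

\begin{claim}\label{cl:straight}
Let $(\Delta_*,C)$ be $(\Delta_0,C_1)$ or $(\Delta(B_1),C_2)$. Consider a family of paths in $G$ that start in $\Delta_*$, never return to it, end at their first vertex on $C_3$, and are disjoint outside $\Delta_*$. Then there is such a family with the same first edges in which each path meets $C$ in a subpath and afterwards stays outside $C$.
\end{claim}

\begin{proof}
The set $\Delta_*$ is connected and lies strictly inside $C$. By (H2), the face of $G$ on the inner side of any edge of $C$ is incident with a vertex of $\Delta_*$. It follows that $G-\Delta_*$ has no path with both ends on $C$ that otherwise runs strictly inside $C$, since such a path would separate one of these faces from $\Delta_*$. Hence no path of the family goes inside $C$ after reaching $C$.

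Choose a family with the given first edges that has as few edges outside $E(C)$ as possible. Suppose one of its paths has a subpath $Q$ with both ends on $C$ that otherwise runs strictly outside $C$. Then $Q$ and an arc $Q'$ of $C$ bound a region between $C$ and $C_3$ that is disjoint from $C_3$. Another path of the family that met $Q'$ could neither cross $Q$ nor go inside $C$, so it could not reach $C_3$. Thus no other path meets $Q'$. Replacing $Q$ by $Q'$, and shortening the resulting walk to a path, contradicts our choice.
\end{proof}

Apply Claim~\ref{cl:straight} first with $C_1$. Then apply it with $C_2$ to the final segments that start at the last vertices on $C_1$. We obtain paths $P_1,\dots,P_{2t}$ continuing the kept strands, each of which meets $C_1$ in a subpath, then meets $C_2$ in a subpath, and ends on $C_3$. We number them in their cyclic order on $C_1$. By planarity, this is also their cyclic order on $C_2$.

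\smallskip\noindent\emph{Step 5: splicing.}
The kept strands define a perfect matching on $[2t]$. Its union with the matching $\{\{2j-1,2j\}:j\in[t]\}$ is a disjoint union of alternating cycles, possibly of length two. Mark one pair $\{2j-1,2j\}$ on each of these cycles, and let $j_1<\dots<j_d$ be the marked values of $j$.

For every unmarked $j$, join $P_{2j-1}$ to $P_{2j}$ by the arc of $C_1$ between them, and discard the parts of these two paths beyond the arc. The kept strands now lie on $d$ disjoint paths, the $a$-th of which ends along $P_{2j_a-1}$ and $P_{2j_a}$.

Next, for each $a<d$, join $P_{2j_a}$ to $P_{2j_{a+1}-1}$ by the arc of $C_2$ between them, again discarding the parts beyond the arc. These arcs are disjoint, and they meet the other paths $P_j$ only in parts already discarded.

The result is a single path containing $F_0$, with two distinct ends on $C_3$ and all other vertices strictly inside $C_3$. Any two distinct vertices of $C_3=\partial A'$ can be linked to these two ends by disjoint, possibly trivial, arcs of $C_3$. This proves (ii). \qed

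\subsection{Proof of Lemma~\ref{lem:discs}}
By Theorem~\ref{thm:tools}(i) there is a set $S$ of $O(N/R^6)$ vertices such that all components of $T-S$ have order at most $R^{12}$. If a ball of radius $R$ contains a regular vertex, then by (R1) it has at most $(2R)^5$ vertices. Hence $S^{+R}$ contains $O(N/R)$ regular vertices.

Let $Y$ be the union of the components of $T-S$ that contain a regular vertex. By (R1), the hull of each of these components is a disc with at most $R^{60}$ vertices. For $0\le a\le R$ put
\[
Y_a:=Y\setminus S^{+(R-a)},
\]
and let $\hat Y_a$ be the union of the hulls of the components of $T[Y_a]$. By (H3), the components of $T[\hat Y_a]$ are the maximal ones among these hulls. So they are discs with at most $R^{60}$ vertices. For $a<R$ we have $Y_a^{+1}\subseteq Y_{a+1}$, and hence $\hat Y_a^{+1}\subseteq\hat Y_{a+1}$ by (H2).

For $v\in Y_0$ and $0\le j\le\rho$, let $A_j(v)$ be the component of $T[\hat Y_{j\rho}]$ containing $v$. For $j<\rho$ we have $A_j(v)^{+\rho}\subseteq A_{j+1}(v)$. Say that $v$ \emph{doubles} at $j$ if $|A_{j+1}(v)|\ge2|A_j(v)|$. A vertex doubles at no more than $60\log_2R$ values of $j$. So there is $j\in\{1,\dots,\rho-1\}$ at which at most $60N\log_2R/(\rho-1)$ vertices double.

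Our family consists of the pairs $(A_j(v),A_{j+1}(v))$ for all regular $v\in Y_0$ that do not double at $j$. Since $j\ge1$, the set $A_j(v)$ contains $\{v\}^{+\rho}$, and (i) follows. In every pair $|A|>|B|/2$, so distinct pairs have distinct sets $B$. These sets are components of one induced subgraph of $T$, which gives (ii). Finally, the number of uncovered vertices is at most $\eta N+O(N/R)+O(N\log R/\sqrt R)$, which gives (iii). \qed

\subsection{Proof of Theorem~\ref{thm:link}}
Put $q:=\lceil24/\eta\rceil$ and take $\theta$ from Lemma~\ref{lem:hub}. Let $R$ be so large that Lemma~\ref{lem:discs} applies and $\rho\ge7+\log_\theta(3R^{60})$. Put $\eps:=\eta/(4R^{60})$.

Take the family from Lemma~\ref{lem:discs}, and discard the at most $2\eps N$ pairs for which $\Delta(B)$ contains an end of $F$. The remaining sets $A$ cover all but $2\eta N$ vertices, so there are at least five of them when $N$ is large. Apply Lemma~\ref{lem:hub} to each remaining pair, and call $\Delta(A')$ its \emph{hub}. The three cycles $\partial\hull((A')^{+a})$, $a=1,2,3$, are disjoint, lie in $\Delta(B)$, avoid the hub, and separate it from all other hubs. We call them the \emph{rings} of the hub.

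Any two hubs are joined by four edge-disjoint paths in $G$. Otherwise a minimal edge cut between them has at most three edges, so it is a 3-cycle of $T$. The two corresponding sets $A$ lie in the interiors of its two sides. One of these sides has at most $N/2$ interior vertices. It also has at least $\rho$ interior vertices, including a regular one, contrary to (R2). As $G$ is cubic, the four paths are vertex-disjoint outside the two hubs.

Let $G'$ be the simple planar graph obtained from $G$ by contracting every hub to a vertex. Let $x,y$ be hubs, and let $S$ be a set of at most three other vertices of $G'$. One of the four paths from $x$ to $y$ avoids all vertices of $S$ that are not hubs. If it meets a hub $z\in S$, then one of the three rings of $z$ avoids $S$. We reroute the path along this ring between its first and last vertex on the ring. Doing so for each such $z$ shows that $S$ does not separate $x$ from $y$. By Theorem~\ref{thm:tools}(ii), some cycle of $G'$ passes through all hubs.

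In $G$, the two edges of this cycle at a hub $\Delta(A')$ end at vertices of $\partial A'$, and these vertices are distinct because $G$ is cubic. Inserting the paths from Lemma~\ref{lem:hub}(ii) gives a cycle of $G$ that contains all the sets $F_0$.

By planarity, at most $6\eta N$ edges of $T$ have no end in any of the sets $A$. Since $G$ has fewer than $2N$ vertices, the cycle misses at most $24N/q\le\eta N$ further edges of $F$. \qed

\subsection{Proof of Lemma~\ref{lem:regular}}
By Markov's inequality it suffices to show that, for every $\delta>0$ and all large $R$, the expected number of vertices that are not $R$-regular is $O(\delta j)$ as $j\to\infty$.

Let $r$ be large. By Theorem~\ref{thm:uipt}(i), with probability at least $1-\delta$ the limit triangulation has a connected set $U$ of at most $r^5$ vertices that contains the ball of radius $r$ around the root and has connected complement. Choose $r'$ so large that, with probability at least $1-2\delta$, the ball of radius $r'$ also contains $U^{+1}$, together with paths that avoid $U$ and connect all of $U^{+1}\setminus U$.

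The existence of such a set $U$ and such paths depends only on a ball of bounded radius. So for large $j$ they exist in $T_j$ with probability at least $1-3\delta$. In that case $U$ is a disc, and by (H1) it contains the hull of the ball of radius $r$. Given the unrooted triangulation, each vertex $v$ is the root vertex with probability $\deg(v)/(6j)\ge1/(2j)$. Hence the expected number of vertices violating (R1) is at most $12\delta j$.

A triangulation with a distinguished side of a 3-cycle, having $a$ interior vertices, is obtained by inserting a rooted triangulation with $a+3$ vertices into a face of a triangulation with $j+2-a$ vertices. So the expected number of such sides in $T_j$ is $2j\,t_{j-a}t_{a+1}/t_j$. By \eqref{tutte}, this is $O(ja^{-5/2})$ for $a\le(j+2)/2$. The expected number of vertices violating (R2) is therefore $O(j\sum_{a\ge\rho}a^{-3/2})=O(j\rho^{-1/2})$. \qed

\subsection{Proof of Lemma~\ref{lem:relaxed}}
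Let the weights lie in $[0,b]$. For a fixed graph $H$, let $\bar\psi(H)$ be the expectation of $\psi_M(H)$ over the weights. This parameter is additive over disjoint unions, and it changes by at most $b+M$ when an edge is added or deleted.

Given $\eps>0$, take $r$ and $\delta$ from Theorem~\ref{thm:tools}(iii). Let $H,H'$ be large cubic planar graphs whose distributions of balls of radius $r$ are within $\delta/2$ of the limit in Theorem~\ref{thm:uipt}(ii). Comparing $|V(H')|$ disjoint copies of $H$ with $|V(H)|$ disjoint copies of $H'$, we obtain
\[
\left|\frac{\bar\psi(H)}{|V(H)|}-\frac{\bar\psi(H')}{|V(H')|}\right|\le\eps(b+M).
\]
Thus, for every $\eps$, whp $\bar\psi(G_j)/(2j)$ lies in a fixed interval of length $\eps(b+M)$. So it converges in probability to a constant. Changing one weight changes $\psi_M$ by at most $b$. Hence the bounded differences inequality gives whp $\psi_M(G_j)-\bar\psi(G_j)=o(j)$. \qed

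\subsection{Proof of Lemma~\ref{lem:networks}}
We first recall the equations of the network decomposition \cite{BKLM,NRR,AFL}. Put $z:=u\mathsf D^3$. A network is a sequence of indecomposable networks, and these are of two kinds.

In the first kind, both poles are adjacent to one vertex, whose third edge is a bridge. The far end of this bridge is either closed up by a network or carries two further bridges. So the generating function $\mathsf L$ of this kind satisfies $\mathsf L=(u\mathsf D+\mathsf L^2)/2$. The second kind arises from a triple edge or a 3-connected cubic planar graph by cutting one oriented edge and substituting networks for the others. Its generating function is $\mathsf Q(z)/(2\mathsf D)$.

Let $\mathsf C(u)$ be the generating function of connected cubic planar multigraphs. Rooting at a half-edge, and distinguishing whether it lies on a bridge, gives the last of the following equations:
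\begin{equation}\label{gf}
(1-\mathsf L)^2=1-u\mathsf D,\qquad \mathsf D(1-\mathsf L)=1+\tfrac12\mathsf Q(z),\qquad \mathsf F:=6u\mathsf C'=\mathsf D-1+\mathsf L^2/u .
\end{equation}
Hence $\mathsf D^2=\phi(z):=z+(1+\mathsf Q(z)/2)^2$ and $u=z\phi(z)^{-3/2}$.

By \eqref{tutte}, $\phi(\tau)=79/64$ and $\tau\phi'(\tau)=39/128$. As $\phi$ has non-negative coefficients, the derivative
\[
\frac{d\log u}{d\log z}=1-\frac{3z\phi'(z)}{2\phi(z)}
\]
decreases from $1$ to $\alpha=199/316$ on $[0,\tau]$. Moreover, $\tau\phi(\tau)^{-3/2}=1/\gamma$. So the inverse function $z(u)$ is analytic along $[0,1/\gamma)$. By Pringsheim's theorem its series converges there, and
\begin{equation}\label{crit}
z(1/\gamma)=\tau,\qquad z'(1/\gamma)=\tau\gamma/\alpha .
\end{equation}
In particular, $\mathsf D$ and $\mathsf D'$ are finite at $1/\gamma$, so $\E|\mathcal N_1|<\infty$.

Next we identify the constant $c_1$ in Theorem~\ref{thm:kernels}. Let $u\uparrow1/\gamma$. Differentiating $\mathsf D^2=\phi(z)$ and $z=u\mathsf D^3$ twice gives
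\[
2\mathsf D\mathsf D''=\phi'(z)z''+(1+\tfrac12\mathsf Q(z))\mathsf Q''(z)z'^2+O(1),\qquad z''=3z\mathsf D''/\mathsf D+O(1).
\]
Thus $\mathsf D''\sim(1-\mathsf L)\mathsf Q''(z)z'^2/(2\alpha)$. By \eqref{gf}, $\mathsf F$ is a smooth function of $u$ and $\mathsf D$ with $\partial\mathsf F/\partial\mathsf D=1/(1-\mathsf L)$. Using \eqref{tutte} and \eqref{crit}, we obtain
\[
\mathsf F''\sim\frac{\mathsf Q''(z)z'^2}{2\alpha}\sim\frac{c_0}{2}\,\alpha^{-5/2}\gamma^2\sqrt{\frac{\pi}{1-\gamma u}} .
\]
On the other hand, Theorem~\ref{thm:kernels} gives $\mathsf F''\sim6c_1\gamma^2\sqrt{\pi/(1-\gamma u)}$. Hence $c_1=c_0\alpha^{-5/2}/12$.

By \eqref{crit}, the increments of $(S_j)$ are independent with mean $1/\alpha$, and they equal one with positive probability. The renewal theorem gives $\sum_j\Prob[S_j=\ell]\to\alpha$. By the strong law of large numbers, we can choose $\eps_\ell\to0$ such that also $\sum_{j\in J}\Prob[S_j=\ell]\to\alpha$.

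A \emph{3-connected component} of a connected cubic multigraph $K$ is a 3-connected graph $H$ with $V(H)\subseteq V(K)$ from which $K$ arises by substituting networks for edges. Its vertex set is a maximal set of pairwise 3-edge-connected vertices of $K$, so distinct 3-connected components are disjoint. Since $\alpha>1/2$, for large $\ell$ at most one of them has $2j$ vertices with $j\in J$.

There are $(2j)!\,t_j/(12j)$ 3-connected cubic planar graphs on $[2j]$. Hence pairs $(K,H)$ with $|V(H)|=2j$ have generating function $t_jz^j/(12j)$. Conditioned on $K_\ell$ being connected, the probability that it lies in $\mathcal E$ and has a 3-connected component with $2j$ vertices for some $j\in J$ is therefore
\[
\sum_{j\in J}\frac{t_j\tau^j\gamma^\ell}{12j\,[u^\ell]\mathsf C}\,\Prob\big[S_j=\ell,\ K^{(j)}\in\mathcal E\big].
\]
By \eqref{tutte} and the value of $c_1$, the fraction tends to $1/\alpha<2$, uniformly for $j\in J$. Taking for $\mathcal E$ the trivial property shows that such a component exists whp. The lemma follows. \qed

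\subsection{Proof of Lemma~\ref{lem:orders}}
Let $a_\ell(2\ell)!$ be the number of cubic planar multigraphs on $[2\ell]$. Let $U(n',m')$ be the number of graphs on $[n']$ with $m'$ edges and no complex component. As in \cite{KL,KMS}, we choose in turn the vertex sets, the kernel, its subdivision, a forest rooted at the core, and the non-complex part. This shows that the number of clean planar graphs with parameters $k,\ell,i$ is
\begin{equation}\label{count}
f(k,\ell,i)=\binom nk\frac{k!}{(k-i)!}\,a_\ell\binom{i-5\ell-1}{3\ell-1}\,ik^{k-i-1}\,U(n-k,m-k-\ell).
\end{equation}
For $C>1$, let $\mathcal W_C$ be the set of triples such that $|k-2s|\le Cn^{2/3}$ and both $\ell/(sn^{-2/3})$ and $i/(sn^{-1/3})$ lie in $[1/C,C]$. By Theorem~\ref{thm:structure}, it suffices to consider clean graphs with parameters in $\mathcal W_C$, for fixed $C$. Uniformly in $\mathcal W_{2C}$ we have
\begin{align}
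\frac{f(k,\ell,i+1)}{f(k,\ell,i)}&=\frac{k-i}{k}\cdot\frac{i+1}{i}\cdot\frac{i-5\ell}{i-8\ell+1}=\exp\Big(\frac{3\ell}{i}-\frac ik+o(n^{-1/3})\Big),\label{r1}\\
\frac{f(k,\ell+1,i)}{f(k,\ell,i)}&=(1+o(1))\,\frac{\gamma}{n}\Big(\frac{i}{3\ell}\Big)^3.\label{r2}
\end{align}
For \eqref{r2}, note that $n'=n-k$ and $m'=m-k-\ell$ satisfy $n'\sim n$ and $m'=n'/2+O(n^{2/3})$. If $(m'-n'/2)/(n')^{2/3}$ converges, then the probability that $G(n',m')$ has no complex component tends to a positive number depending only on the limit \cite{Bri,JKLP}. Hence $U(n',m'-1)/U(n',m')\sim1/n$, and \eqref{r2} follows from Theorem~\ref{thm:kernels}.

Fix $\eps>0$ and consider the triples in $\mathcal W_C$ with $i\ge(1+\eps)\sqrt{3k\ell}$. Decrease $i$ by $\lfloor\eps'sn^{-1/3}\rfloor$, where $\eps'$ is small in terms of $\eps$ and $C$. By \eqref{r1}, this injective shift multiplies $f$ by $\exp(\Omega(sn^{-2/3}))$, which tends to infinity. So these triples have total probability $o(1)$. The opposite shift excludes $i\le(1-\eps)\sqrt{3k\ell}$.

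In the same way, shifting $\ell$ by $\lfloor\eps'sn^{-2/3}\rfloor$ and using \eqref{r2} shows that whp $3\ell=(1+o(1))\gamma^{1/3}in^{-1/3}$. Combining this with $i^2=(1+o(1))3k\ell$ and $k=(2+o(1))s$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:coupling}}
In the construction behind \eqref{count}, the kernel is chosen with probability proportional to its compensation factor. Independently of it, the lengths of the $3\ell$ paths, each reduced by two, form a uniform composition of $i-5\ell$ into positive parts. Such a composition corresponds to a uniform $(3\ell-1)$-element subset of $[i']$, where $i':=i-5\ell-1$.

Take $3\ell-1$ independent uniform points in the real interval $[0,i']$ and round them up. With probability $1-O(\ell^2/i)$ the results are distinct, and in that case they form a uniform subset. The spacings of the unrounded points can be written as $\xi w_e$, where the $w_e$ are independent $\mathrm{Exp}$ variables and $\xi=i'/\sum_ew_e$. Each part of the composition is within $2$ of the corresponding spacing. Finally, whp $\sum_ew_e=(1+o(1))3\ell$. \qed

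\section{Discussion}\label{sec:disc}
Our proof shows that $\kappa$ exists but does not evaluate it, and we have not tried to optimise the numerical bounds. It also gives no rate of convergence. The order of the giant 3-connected component has Airy-type fluctuations on the scale $\ell^{2/3}$ \cite{Stu}, and it is natural to ask whether $c(K_\ell)$ inherits them.

Theorem~\ref{thm:old} holds for all kernel-stable classes in the sense of \cite{KM}, whereas Theorem~\ref{thm:main} concerns planar graphs only. We expect it to hold with the same constant on every fixed surface. Another question is whether the circumference of $P(n,m)$ satisfies a law of large numbers when $m/n$ tends to a constant in $(1,3)$. This would require a linking theorem for graphs that are not cubic.

\end{document}
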